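\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand\EE{{\cal E}}
\newcommand\HH{{\cal H}}
\newcommand\PP{{\cal P}}
\newcommand\QQ{{\cal Q}}
\newcommand\WW{{\cal W}}
\newcommand\XX{{\cal X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Meromorphic continuation of the Markoff--Hurwitz counting series via induced transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
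\maketitle

\begin{abstract}
We study the Dirichlet series $\sum(\log\|x\|)^{-s}$, where $x$ runs over the unexceptional integer solutions of the Markoff--Hurwitz equation in $n\ge 3$ variables. Its abscissa of convergence is Baragar's exponent, which in general is not an integer. We prove that the series extends meromorphically to the whole complex plane, and we locate its poles by means of a Fredholm determinant depending only on $n$. The same is proved for the series of lengths of one-sided simple closed geodesics on a thrice-punctured projective plane. The first step is the construction of a meromorphic family of trace class operators $\QQ_s$ for the Arnoux--Rauzy semigroup on $n-1$ letters, which also continues the Ruelle zeta function of this semigroup.
\end{abstract}

\section{Introduction}

The integer solutions of the Markoff--Hurwitz equation
\begin{equation}\label{MH}
x_1^2+\dots+x_n^2=a\,x_1\cdots x_n+\kappa,\qquad n\ge3,\quad a\ge 1,\quad a,\kappa\in\Z,
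\end{equation}
are very sparse. For Markoff triples the number of solutions with $\|x\|:=\max|x_i|\le R$ is asymptotic to a multiple of $(\log R)^2$, see \cite{Za,MR}, and \cite{Ri} for recent work on the error term. For $n\ge4$ and $\kappa=0$, Baragar \cite{Ba1,Ba2} found the growth rate $(\log R)^{\beta+o(1)}$, with an exponent $\beta=\beta(n)$ which satisfies for example $2.430<\beta(4)<2.477$. Gamburd, Magee and Ronan \cite{GMR} then proved the asymptotic formula $c\,(\log R)^\beta$ for all $\kappa$, after removing a set $\EE$ of exceptional solutions which is empty if $\kappa\le0$ or $a\ge3$. The generating function of this problem is
\begin{equation}\label{serie}
D(s):=\sum_{x\notin\EE,\ \|x\|\ge2}(\log\|x\|)^{-s}.
\end{equation}
When there are infinitely many terms, the asymptotic formula shows that $D(s)$ converges for $\Re s>\beta$ and grows like $c\beta/(s-\beta)$ as $s\downarrow\beta$. It leaves open whether $D$ exists to the left of the line $\Re s=\beta$. For $n\ge4$ the problem is not a lattice point count, no spectral theory of automorphic forms is available for it, and we know of no published continuation across this line. In this paper we prove that $D$ is meromorphic in the whole plane, for all $n$, $a$ and $\kappa$.

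Let us describe the steps. In logarithmic coordinates the Vieta moves of (\ref{MH}) are close to linear maps. This is the basis of \cite{Za,Ba1,GMR}, and it has been carried over to more general equations in \cite{CJW}. The linear maps generate the Arnoux--Rauzy semigroup on $d=n-1$ letters, whose projective attractor for $d=3$ is the Rauzy gasket \cite{AS}. Each generator is unipotent, and as in \cite{AS,AHS,GMR} one has to sum over runs of equal letters. In Section \ref{coni} we show that, if the induction is stopped just after the first letter of each run, then a single step maps certain explicit cones strictly inside one another. The complexification of cones used by Rugh \cite{Rugh} turns them into domains suitable for spaces of holomorphic functions.

In Section \ref{indotti} we introduce the induced transfer operators $\QQ_s$ on these spaces. The sum over a run is continued by Hurwitz zeta functions, following Mayer's treatment of the Gauss map \cite{Ma1,Ma2}, and we obtain a meromorphic family of trace class operators (Theorem \ref{teo-Q}). In Section \ref{sez-zeta} we express the determinant $Z(s)=\det(1-\QQ_s)$ in terms of periodic orbits, and we continue the Ruelle zeta function of the semigroup (Theorem \ref{teo-zeta}).

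Section \ref{alberi} contains the passage from the linear maps to the equation. The linear approximation is not accurate along a long run, where the error grows with the length of the run. We solve each run exactly, and show that after continuation in $s$ its whole contribution differs from the linear one by a quantity exponentially small in the logarithmic size of its starting point. These defects can be summed for every $s$, because the tree of solutions has polynomial growth. Summation of local defects over a Markoff tree has precedents in \cite{Za,Bo}, and what is new here is that the defects are built from meromorphic functions. The result is Theorem \ref{teo-albero}, which holds for real solutions too. From it we deduce our main result on $D(s)$, Theorem \ref{teo-main}. We also obtain that $\beta$ is the largest real zero of $Z$ (Corollary \ref{cor-beta}), and we continue the length series of the one-sided geodesics counted by Huang and Norbury \cite{HN} and by Magee \cite{Mag} (Theorem \ref{teo-geo}). We do not estimate these functions on vertical lines, so no error term for the counting problems is claimed.

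\section{The linear semigroup and its invariant cones}\label{coni}

Throughout the paper $d=n-1\ge2$, $I=\{1,\dots,d\}$ and $\sigma=\Re s$. The imaginary unit is $\imath$, the standard basis of $\C^d$ is $e_1,\dots,e_d$, and $\one=(1,\dots,1)$. For $y\in\C^d$ and $i\in I$ let
$$
T(y):=y_1+\dots+y_d,\qquad \eta_i(y):=T(y)-y_i,\qquad A_iy:=y+\eta_i(y)\,e_i .
$$
Thus $A_i$ replaces the $i$-th coordinate by the sum of all coordinates. For a word $w=i_1\dots i_m$ in the alphabet $I$, possibly empty, we write $A_w=A_{i_m}\cdots A_{i_1}$. For $j\ne i$ one has $\eta_i(A_iy)=\eta_i(y)$ and $\eta_j(A_iy)=\eta_j(y)+\eta_i(y)$. Hence the vector $\eta=(\eta_1,\dots,\eta_d)$ satisfies
\begin{equation}\label{eta}
\eta(A_wy)=B_w\,\eta(y),\qquad \sum_l\eta_l=(d-1)\,T,
\end{equation}
with non-negative matrices $B_w$. Moreover
\begin{equation}\label{run}
A_jA_i^ky=A_jy+k\,\eta_i(y)\,(e_i+e_j)\qquad j\ne i,\ k\ge0 .
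\end{equation}
We define $\beta$ as the abscissa of convergence of $\sum_wT(A_w\one)^{-s}$. By Lemma \ref{confronto} and the proof of Theorem \ref{teo-main} below, this is the growth exponent of the solutions of (\ref{MH}), that is Baragar's exponent.

\begin{lemma}\label{lem-conta}
(i) One has $2\le\beta\le d$.

\noindent(ii) If $y\in\R^d$ and $c_1\le\eta_l(y)\le c_2$ for all $l$, then $c_1T(A_w\one)\le(d-1)\,T(A_wy)\le c_2T(A_w\one)$ for all $w$.
\end{lemma}

\begin{proof}
If $y$ has positive coordinates, the $i$-th coordinate of $A_iy$ is strictly larger than the others, whereas $\one$ has no such coordinate. So $w$ can be recovered from the positive integer vector $A_w\one$, and $\beta\le d$. If $w$ runs over the words in the letters $1,2$, the pair $(\eta_1,\eta_2)$ at $A_w\one$ runs over $d-1$ times the coprime pairs of positive integers, and $T=\eta_1+\eta_2-(d-2)$. Hence $\beta\ge2$. Part (ii) follows from (\ref{eta}) and $\eta(\one)=(d-1)\one$.
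\end{proof}

Let $\eps=\frac1{20d}$, and consider the open convex cones in $\R^d$
\begin{align*}
C_i^+&:=\left\{\tfrac25T(y)<y_i<\tfrac45T(y),\quad y_l>-\eps\,T(y)\ \text{ for } l\ne i\right\},\\
C_i&:=\left\{\tfrac9{20}T(y)<y_i<\tfrac34T(y),\quad y_l>-\tfrac34\eps\,T(y)\ \text{ for } l\ne i\right\}.
\end{align*}
Their sections by $\{T=1\}$ are bounded, and $\overline{C_i}\setminus\{0\}\subset C_i^+$.

\begin{lemma}\label{lem-coni}
The forms $T$, $y_i$ and $\eta_1,\dots,\eta_d$ are positive on $C_i^+$. If $j\ne i$, then $e_i+e_j\in C_j$ and $A_jC_i^+\subset C_j$.
\end{lemma}

\begin{proof}
Let $y\in C_i^+$ with $T(y)=1$, and let $j\ne i$. Then $-\eps<y_j<\frac35+(d-2)\eps<\frac{13}{20}$, which gives the first assertion. The vector $y'=A_jy$ has $y'_j=1$ and $T(y')=2-y_j\in(\frac43,2+\eps)$. Hence $\frac9{20}<y_j'/T(y')<\frac34$, and $y_l'=y_l>-\eps>-\frac34\eps\,T(y')$ for $l\ne j$. The assertion on $e_i+e_j$ is immediate.
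\end{proof}

If $C$ is one of these cones we set
$$
\hat C:=\{(1+\imath)p+(1-\imath)q\ :\ p,q\in C\},\qquad \pi(z):=z/T(z).
$$
The set $\hat C$ is an open convex cone in $\C^d$. It contains $C$, and the real parts of its points lie in $C$. A real linear form which is positive on $C$ maps $\hat C$ into the sector $|\arg|<\frac\pi4$. Finally let $\Omega_i:=\pi(\hat C_i)$ and $\Omega_i^+:=\pi(\hat C_i^+)$, regarded as subsets of the affine space $\{T=1\}\simeq\C^{d-1}$.

\begin{lemma}\label{lem-dom}
(i) $\Omega_i$ and $\Omega_i^+$ are bounded domains, and $\overline{\Omega_i}\subset\Omega_i^+$.

\noindent(ii) If $z\in\hat C_i^+$ and $j\ne i$, then $A_jz$ and $\eta_i(z)(e_i+e_j)$ belong to $\hat C_j$.
\end{lemma}

\begin{proof}
The map $\pi$ is open and continuous, so both sets are open and connected. For $z=(1+\imath)p+(1-\imath)q$ one has $|T(z)|^2=2T(p)^2+2T(q)^2$, which gives boundedness. It also shows that a point of $\overline{\Omega_i}$ has the form $\pi(z)$ with $p,q\in\overline{C_i}$ not both zero. If neither vanishes then $z\in\hat C_i^+$. If one vanishes then $\pi(z)$ is a real point of $C_i^+$. This proves (i). Part (ii) follows by applying Lemma \ref{lem-coni} to $p$ and $q$.
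\end{proof}

For $f$ holomorphic on $\Omega=\pi(\hat C)$ and $s\in\C$ we write, with the principal branch of the power,
$$
f^{[s]}(z):=T(z)^{-s}f(\pi(z)),\qquad z\in\hat C .
$$
Every holomorphic function $g$ on $\hat C$ with $g(tz)=t^{-s}g(z)$ for $t>0$ has this form. Indeed $T^sg$ is locally constant on the fibres of $\pi$, and these fibres are convex.

\section{Induced operators}\label{indotti}

Let $A^2(U)$ be the Hilbert space of square integrable holomorphic functions on a bounded domain $U$, and let $\HH:=\bigoplus_{i\in I}A^2(\Omega_i)$. We use three standard facts.
\begin{itemize}
\item[(F1)] If $\overline U\subset U'$, the restriction $A^2(U')\to A^2(U)$ is of trace class \cite{BJ1}.
\item[(F2)] Let $\varphi:U\to U$ be holomorphic with relatively compact image, and let $g$ be bounded and holomorphic on $U$. Then $\varphi$ has a unique fixed point $\omega$, the eigenvalues of $\varphi'(\omega)$ have modulus less than $1$, and the operator $f\mapsto g\cdot f\circ\varphi$ on $A^2(U)$ has trace $g(\omega)/\det(1-\varphi'(\omega))$ \cite{Rue,BJ1,BJ2}.
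\item[(F3)] If $K_s$ is a meromorphic family of compact operators on $\C$, with principal parts of finite rank, and $1-K_s$ is invertible for some $s$, then $(1-K_s)^{-1}$ is meromorphic \cite[Appendix C]{DZ}.
\end{itemize}

We first treat the sum over a single run. For $f\in A^2(\Omega_j)$ and $\sigma>1$ let
\begin{equation}\label{S}
(S_sf)(p,v):=\sum_{k\ge0}f^{[s]}(p+kv),\qquad p,v\in\hat C_j .
\end{equation}

\begin{lemma}\label{lem-hurwitz}
The function $(S_sf)(p,v)$ extends meromorphically to $s\in\C$. The extension is holomorphic in $(p,v)$ and homogeneous of degree $-s$. For each compact $K\subset\hat C_j\times\hat C_j$, it defines a meromorphic family of bounded operators from $A^2(\Omega_j)$ to the continuous functions on $K$. The poles are at most simple and lie at $s=1-r$, $r=0,1,2,\dots$, with residue
\begin{equation}\label{res}
\frac1{r!}\,\frac{\partial^r}{\partial t^r}\,f^{[1-r]}(v+tp)\Big|_{t=0}.
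\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that $v+tp\in\hat C_j$ for $(p,v)\in K$ and $|t|\le\rho$. Then
$$
f^{[s]}(v+tp)=\sum_{r\ge0}c_r(s;p,v)\,t^r,\qquad |c_r(s;p,v)|\le M\,\|f\|\,\rho^{-r},
$$
where $M$ is locally uniform in $s$. The coefficients are linear in $f$, entire in $s$ and holomorphic in $(p,v)$. Fix an integer $k_0\ge2/\rho$. Since $f^{[s]}(p+kv)=k^{-s}f^{[s]}(v+p/k)$, for $\sigma>1$ we get
\begin{equation}\label{hurw}
(S_sf)(p,v)=\sum_{k<k_0}f^{[s]}(p+kv)+\sum_{r\ge0}\zeta_H(s+r,k_0)\,c_r(s;p,v),
\end{equation}
where $\zeta_H$ is the Hurwitz zeta function. As $r\to\infty$ one has $\zeta_H(s+r,k_0)=O(k_0^{-r})$ locally uniformly in $s$, so the last series converges geometrically. The only pole of $\zeta_H(\cdot,k_0)$ is simple, at $1$, with residue $1$. Homogeneity persists by analytic continuation.
\end{proof}

\begin{definition}
For $f=(f_j)\in\HH$ and $\sigma>1$ we define $\QQ_sf$ by
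\begin{equation}\label{Q}
(\QQ_sf)_i^{[s]}(z):=\sum_{j\ne i}\sum_{k\ge0}f_j^{[s]}(A_jA_i^kz)=\sum_{j\ne i}(S_sf_j)\big(A_jz,\ \eta_i(z)(e_i+e_j)\big).
\end{equation}
\end{definition}

\noindent The second equality is (\ref{run}). By Lemma \ref{lem-dom} these expressions make sense for all $z$ in the larger cone $\hat C_i^+$.

\begin{theorem}\label{teo-Q}
The operators $\QQ_s$ extend to a meromorphic family of trace class operators on $\HH$. The poles are at most simple, lie at $s=1,0,-1,\dots$, and have residues of finite rank. The function
$$
Z(s):=\det(1-\QQ_s)
$$
is meromorphic in $\C$ and has no zeroes in $\sigma>\beta$. The family $(1-\QQ_s)^{-1}$ is meromorphic in $\C$, with poles in the discrete set
\begin{equation}\label{P}
\PP:=\{s\ :\ Z(s)=0\}\cup\{1,0,-1,\dots\}.
\end{equation}
\end{theorem}

\begin{proof}
Choose domains $\Omega_i'$ with $\overline{\Omega_i}\subset\Omega_i'$ and $\overline{\Omega_i'}\subset\Omega_i^+$, and compact sets $K_i\subset\hat C_i^+$ with $\pi(K_i)\supset\overline{\Omega_i'}$. By Lemma \ref{lem-hurwitz}, formula (\ref{Q}) gives a meromorphic family of bounded operators from $\HH$ to $\bigoplus A^2(\Omega_i')$. Composing with the restriction and using (F1), we get a meromorphic family of trace class operators on $\HH$. In (\ref{Q}) the vector $v$ is a multiple of $e_i+e_j$. So the residue (\ref{res}) involves only the derivatives of $f_j$ of order at most $r$ at the point $\frac12(e_i+e_j)$, and it has finite rank.

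Near a pole $s_0$ write $\QQ_s=H_s+R/(s-s_0)$ with $H_s$ holomorphic. The determinant $\det(1-H_s-uR)$ is a polynomial in $u$ of degree at most the rank of $R$, with coefficients holomorphic in $s$. Hence $Z$ is meromorphic.

Let now $\sigma>\beta$ and $\nu\ge1$. For $z\in K_i$ we have
\begin{equation}\label{iterate}
(\QQ_s^\nu f)_i(\pi(z))=\sum_w T(z)^s\,T(A_wz)^{-s}\,f_{i_{\nu+1}}(\pi(A_wz)),\qquad w=i^{k_1}\,i_2^{k_2+1}\cdots i_\nu^{k_\nu+1}\,i_{\nu+1},
\end{equation}
where $k_1,\dots,k_\nu\ge0$ and consecutive letters in the sequence $i,i_2,\dots,i_{\nu+1}$ are distinct. For given $i$, the word $w$ determines $\nu$ and all these data. By (\ref{run}), the points $\pi(A_wz)$ in (\ref{iterate}) with $i_{\nu+1}=j$ lie in the set
$$
\big\{\pi\big((1-t)A_jz'+t\,\eta_l(z')(e_l+e_j)\big)\ :\ l\ne j,\ z'\in K_l,\ t\in[0,1]\big\},
$$
which is a compact subset of $\Omega_j$. Moreover $|\arg T(A_wz)|<\frac\pi4$, and Lemma \ref{lem-conta} gives
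$$
|T(A_wz)|\ge T(A_w\,\Re z)\ge c\,T(A_w\one).
$$
Therefore the term of (\ref{iterate}) indexed by $w$ is an operator of trace norm $O(T(A_w\one)^{-\sigma})$, and the trace norms of the $\QQ_s^\nu$ have a finite sum. Thus $\QQ_s$ has spectral radius less than $1$, and $Z(s)\ne0$. The last assertion follows from (F3).
\end{proof}

\begin{corollary}\label{cor-F}
There is a meromorphic function $s\mapsto f_s\in\HH$, with poles in $\PP$, such that the functions $F_i(s,z):=(f_s)_i^{[s]}(z)$ satisfy
\begin{equation}\label{eqF}
F_i(s,z)=z_i^{-s}+\sum_{j\ne i}\sum_{k\ge0}F_j(s,A_jA_i^kz),\qquad z\in\hat C_i,\quad \sigma>\beta .
\end{equation}
\end{corollary}

\begin{proof}
The $i$-th coordinate has positive real part on $\Omega_i^+$. So $(h_s)_i(\omega):=\omega_i^{-s}$ defines an entire function $s\mapsto h_s\in\HH$, and $(h_s)_i^{[s]}(z)=z_i^{-s}$. Take $f_s=(1-\QQ_s)^{-1}h_s$.
\end{proof}

\section{Zeta functions of Ruelle and Selberg type}\label{sez-zeta}

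Let $\WW$ be the set of words which are not proper powers and contain at least two different letters, taken up to cyclic rotation. For $w\in\WW$ let $\Lambda_w$ be the spectral radius of $A_w$. The \emph{Ruelle zeta function} of the semigroup is
$$
\zeta(s):=\prod_{w\in\WW}\left(1-\Lambda_w^{-s}\right)^{-1}.
$$
For $1\le q\le d$ we let $\QQ_s^{(q)}$ be the operator on $\HH\otimes\wedge^q\C^d$ obtained by multiplying the term $(j,k)$ of (\ref{Q}) by the transpose of the matrix $\wedge^q(A_jA_i^k)$.

\begin{theorem}\label{teo-zeta}
For $w\in\WW$, the number $\Lambda_w$ is a simple eigenvalue of $A_w$, and the other eigenvalues $\mu_{w,1},\dots,\mu_{w,d-1}$ have smaller modulus. For $\sigma>\beta$ one has
\begin{equation}\label{selberg}
Z(s)=\exp\left(-\sum_{w\in\WW}\sum_{r\ge1}\frac1r\,\frac{\Lambda_w^{-rs}}{\prod_l\big(1-(\mu_{w,l}/\Lambda_w)^r\big)}\right)
\end{equation}
and
\begin{equation}\label{ruelle}
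\zeta(s)=\prod_{q=1}^d\det\big(1-\QQ^{(q)}_{s+q}\big)^{(-1)^qq}.
\end{equation}
The right-hand side of (\ref{ruelle}) is meromorphic in $\C$.
\end{theorem}

\begin{proof}
Only the terms of (\ref{iterate}) with $i_{\nu+1}=i$ contribute to the trace of $\QQ_s^\nu$. They correspond to the cyclic words with $\nu$ runs, one of the runs being distinguished. Let $M$ be the matrix of such a term. The map $\pi\circ M$ sends $\Omega_i$ into a compact subset of itself and preserves the real points of $\overline{C_i}$. By Brouwer's theorem and (F2), its unique fixed point $\omega$ is real and lies in $\overline{C_i}$. So $M\omega=\Lambda\omega$ with $\Lambda=T(M\omega)$, and $\Lambda\ge c\,T(M\one)$ by Lemma \ref{lem-conta}. The eigenvalues of the derivative at $\omega$ are the ratios $\mu_l/\Lambda$, where the $\mu_l$ are the remaining eigenvalues of $M$. This proves the first assertion and the convergence of the product $\zeta(s)$ for $\sigma>\beta$.

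By (F2) the term has trace $\Lambda^{-s}/\prod_l(1-\mu_l/\Lambda)$. If the cyclic word is $w^r$ with $w\in\WW$, it occurs $\nu/r$ times. Hence (\ref{selberg}) follows from $\log Z(s)=-\sum_\nu\frac1\nu\tr\QQ_s^\nu$.

Since $A_i^k=1+k(A_i-1)$ and $A_i-1$ has rank one, the matrix $\wedge^q(A_jA_i^k)$ is an affine function of $k$. A factor $k$ in (\ref{S}) has the effect of replacing $\zeta_H(s+r,k_0)$ by $\zeta_H(s+r-1,k_0)$ in (\ref{hurw}). So the proof of Theorem \ref{teo-Q} shows that $\det(1-\QQ_s^{(q)})$ is meromorphic. As $\|\wedge^qA_w\|=O(T(A_w\one)^q)$, the trace expansion of $\det(1-\QQ^{(q)}_{s+q})$ converges for $\sigma>\beta$. It is given by (\ref{selberg}) with the additional factor $\Lambda_w^{-rq}\,\tr\wedge^qA_w^r$ in each term. Finally, differentiating $\det(1-tM)$ at $t=1/\Lambda$ gives
$$
\prod_l(1-\mu_l/\Lambda)=\sum_{q=1}^d(-1)^{q+1}q\,\Lambda^{-q}\,\tr\wedge^qM .
$$
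Applying this identity to $M=A_w^r$ we obtain (\ref{ruelle}).
\end{proof}

\subsection{Remarks on the case $d=2$}

For $d=2$ the matrices $A_1,A_2$ are the two standard unipotent generators of $SL(2,\Z)$. The set $\WW$ parametrises the primitive hyperbolic conjugacy classes of the modular group, and $\mu_{w,1}=\Lambda_w^{-1}$. Hence (\ref{selberg}) becomes
$$
Z(s)=\prod_{w\in\WW}\prod_{m\ge0}\left(1-\Lambda_w^{-s-2m}\right),
$$
which is the Selberg zeta function of the modular surface at the point $s/2$. In this case the continuation of $Z$ is classical, and its expression as a Fredholm determinant is due to Mayer \cite{Ma2}. For $d\ge3$ the function $Z$ takes the place of the Selberg zeta function in the counting problems to which we now turn.

\section{Connections with Markoff--Hurwitz trees}\label{alberi}

Let $\XX$ be the set of points $x=(x_0,x_1,\dots,x_d)$ with positive real coordinates such that
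$$
x_0\ge x_i\qquad\text{and}\qquad P_i(x):=\prod_{l\in I\setminus\{i\}}x_l>2\qquad\text{for all } i\in I .
$$
In particular $x_0>1$. For $i\in I$ the \emph{move} $m_i$ is defined by
$$
(m_ix)_0=P_i(x)\,x_0-x_i,\qquad (m_ix)_i=x_0,\qquad (m_ix)_l=x_l\quad\text{for } l\ne0,i .
$$
It is the Vieta involution in the variable $x_i$ for an equation $\sum x_l^2=\prod x_l+\mathrm{const}$, followed by the transposition which puts the new coordinate in position $0$. For $x\in\XX$ one has $(m_ix)_0>x_0$, and no coordinate decreases. Hence $m_i\XX\subset\XX$.

We fix a root $o\in\XX$, on which implied constants may depend. For $w=i_1\dots i_m$ let
$$
x(w):=m_{i_m}\cdots m_{i_1}o,\qquad y(w):=(\log x_1(w),\dots,\log x_d(w)),\qquad T(w):=T(y(w)),
$$
so that $\eta_i(y(w))=\log P_i(x(w))$. The series of the tree is
$$
D_o(s):=\sum_w\big(\log x_0(w)\big)^{-s}.
$$

\begin{lemma}\label{confronto}
For non-empty $w$ one has
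\begin{equation}\label{alt}
T(w)-\log2\le\log x_0(w)\le T(w),
\end{equation}
and both $T(w)$ and $\log x_0(w)$ lie between two positive constant multiples of $T(A_w\one)$. In particular $D_o$ has abscissa of convergence $\beta$.
\end{lemma}

\begin{proof}
Let $w=ui$. Then $x_0(w)=e^{T(w)}-x_i(u)$, and $x_i(u)\le x_0(u)<\frac12e^{T(w)}$. This gives (\ref{alt}). Consequently, for non-empty $w$, we have $y(wi)=A_iy(w)-\theta e_i$ with $0\le\theta\le\log2$. Thus, coordinate by coordinate,
$$
\eta(y(wi))\le B_i\,\eta(y(w)),\qquad \eta(y(wi))-(\log2)\one\ge B_i\big(\eta(y(w))-(\log2)\one\big).
$$
The vector $\eta(y(w))-(\log2)\one$ is positive by the definition of $\XX$. Starting from the words of length one and using (\ref{eta}), we find that $T(iw')$ is comparable to $T(A_{w'}\one)$. The latter is comparable to $T(A_{iw'}\one)$ by Lemma \ref{lem-conta}. The statement on $\log x_0(w)$ follows from (\ref{alt}) and $\log x_0(w)\ge\log o_0>0$.
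\end{proof}

\begin{definition}
A non-empty word $w$ is a \emph{turn} if it has length one or its last two letters are different. Its \emph{type} $\tau(w)$ is its last letter. The \emph{successors} of a turn $w$ of type $i$ are the turns $wi^kj$ with $k\ge0$ and $j\ne i$.
\end{definition}

Each turn of length at least two is a successor of exactly one turn. Moreover $y_j(uj)=\log x_0(u)$. The word $uj$ is a turn for $d-1$ letters $j$ if $u$ is non-empty, and for all $d$ letters if $u$ is empty. Hence
\begin{equation}\label{turns}
(d-1)\,D_o(s)+(\log o_0)^{-s}=\sum_{w\ \mathrm{turn}}y_{\tau(w)}(w)^{-s},\qquad\sigma>\beta .
\end{equation}

\begin{lemma}\label{lem-turn}
There are compact sets $\Pi_i\subset C_i\cap\{T=1\}$ and constants $N_0,c>0$ such that every turn $w$ of type $i$ with $T(w)\ge N_0$ satisfies
$$
y(w)/T(w)\in\Pi_i,\qquad P_i(x(w))\ge c\,e^{T(w)/3}.
$$
\end{lemma}

\begin{proof}
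We may assume $w=ui$, where $u$ ends with a letter $l\ne i$. Write $y=y(w)$, $T=T(w)$ and $\eta_i=\eta_i(y)=\eta_i(y(u))$. All coordinates of all vectors $y(\cdot)$ are bounded below, since moves do not decrease them. By (\ref{alt}),
$$
y_i=\log x_0(u)=\eta_i+y_i(u)+O(1).
$$
As $u$ ends with $l$, we have $y_i(u)\le y_l(u)=y_l\le\eta_i+O(1)$. Therefore $\eta_i-O(1)\le y_i\le2\eta_i+O(1)$. Since $T=y_i+\eta_i$, this gives $\eta_i\ge T/3-O(1)$. It also shows that $y/T$ is at distance $O(1/T)$ from the set of non-negative vectors with sum $1$ and $i$-th coordinate in $[\frac12,\frac23]$. This set is a compact subset of $C_i$.
\end{proof}

\begin{lemma}\label{lem-run}
Let $w$ be a turn of type $i$, let $P=P_i(x(w))$, and define $\lambda>1$ by $\lambda+\lambda^{-1}=P$. For $j\ne i$ and $k\ge0$ one has
$$
y(wi^kj)=p_j+k\,v_j+r_{jk},\qquad v_j=(\log\lambda)(e_i+e_j),
$$
with $p_j\in\R^d$ and $r_{jk}=O_w(\lambda^{-2k})$. If $P$ is larger than an absolute constant, then
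\begin{equation}\label{errori}
|r_{jk}|=O(P^{-1}\lambda^{-2k}),\qquad |p_j-A_jy(w)|+\big|v_j-\eta_i(y(w))(e_i+e_j)\big|=O(P^{-1}),
\end{equation}
with constants independent of $w$.
\end{lemma}

\begin{proof}
Write $w=ui$, and put $b_k=x_i(ui^{k+1})$ for $k\ge-1$. Then $b_{k+1}=x_0(ui^{k+1})$ and $0<b_{-1}\le b_0$. Since $m_i$ preserves $P_i$, we have $b_{k+1}=Pb_k-b_{k-1}$ for $k\ge0$. Hence
$$
b_k=\alpha\lambda^k+\alpha'\lambda^{-k},\qquad \alpha=\frac{\lambda b_0-b_{-1}}{\lambda-\lambda^{-1}}>0,\qquad \alpha'=\frac{b_{-1}-\lambda^{-1}b_0}{\lambda-\lambda^{-1}} .
$$
The vector $y(wi^kj)$ is obtained from $y(w)$ by putting $\log b_k$ and $\log b_{k+1}$ in positions $i$ and $j$. We define $p_j$ by putting $\log\alpha$ and $\log(\alpha\lambda)$ in these positions, which gives the first assertion. The vector $A_jy(w)$ has there the entries $\log b_0$ and $\log(b_0P)$. For large $P$ one has
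$$
\alpha=b_0(1+O(P^{-1})),\qquad \alpha'=O(b_0P^{-1}),\qquad \log\lambda=\log P+O(P^{-2}),
$$
and (\ref{errori}) follows.
\end{proof}

\begin{theorem}\label{teo-albero}
For every $o\in\XX$ the series $D_o(s)$ extends to a meromorphic function in $\C$. Its poles lie in the set $\PP$ of (\ref{P}), which depends only on $d$.
\end{theorem}

\begin{proof}
We begin by fixing the constants. By Lemma \ref{lem-coni} there are compact convex sets $E_j\subset C_j$ whose interiors contain $A_jy$ and $\eta_i(y)(e_i+e_j)$ for all $i\ne j$ and $y\in\Pi_i$. By Lemmas \ref{lem-turn} and \ref{lem-run} we can increase $N_0$ so that the following holds. Words of length one have $T(w)<N_0$. Every turn $w$ with $N:=T(w)\ge N_0$ satisfies $\lambda\ge2$, the estimates (\ref{errori}), and
\begin{equation}\label{dentro}
p_j/N,\quad v_j/N,\quad (p_j+r_{jk})/N\ \in\ E_j\qquad\text{for all } j\ne\tau(w),\ k\ge0 .
\end{equation}
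We call a turn \emph{large} if $T(w)\ge N_0$, and \emph{small} otherwise. There are finitely many small turns, and the successors of a large turn are large. By (\ref{turns}) it is enough to continue the sum of $y_{\tau(w)}(w)^{-s}$ over the large turns.

Let $F_j$ be as in Corollary \ref{cor-F}, and write $S_j(s;p,v):=(S_s(f_s)_j)(p,v)$. By Lemma \ref{lem-hurwitz} this function is meromorphic in $s$ with poles in $\PP$. For $\sigma>\beta$ and any turn $w$ define
$$
R_w(s):=\sum_{w'}F_{\tau(w')}(s,y(w')),
$$
the sum being over the large successors $w'$ of $w$. For a large turn $w$ of type $i$ define also
$$
L_w(s):=\sum_{j\ne i}S_j\big(s;\,A_jy(w),\ \eta_i(y(w))(e_i+e_j)\big).
$$
Equation (\ref{eqF}) reads $F_i(s,y(w))=y_i(w)^{-s}+L_w(s)$. By Lemma \ref{lem-turn} the left-hand side is $O(T(w)^{-\sigma})$, so its sum over the large turns converges absolutely for $\sigma>\beta$. Since each large turn is a successor of exactly one turn, this sum equals the sum of $R_w$ over all turns. Therefore
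\begin{equation}\label{telescope}
\sum_{w\ \mathrm{large}}y_{\tau(w)}(w)^{-s}=\sum_{w\ \mathrm{small}}R_w(s)+\sum_{w\ \mathrm{large}}\big(R_w(s)-L_w(s)\big).
\end{equation}

Let first $w$ be small, of type $i$, and let $j\ne i$. Since $v_j\in C_j$, there is $k_1$ such that for all $k\ge k_1$ the turn $wi^kj$ is large and $p_j+kv_j\in C_j$. Up to finitely many values of $F_j$, the contribution of the letter $j$ to $R_w(s)$ is
$$
S_j(s;\,p_j+k_1v_j,\ v_j)+\sum_{k\ge k_1}\big[F_j(s,p_j+kv_j+r_{jk})-F_j(s,p_j+kv_j)\big].
$$
After division by $k$, both arguments in the bracket tend to $v_j$. By homogeneity and Cauchy's estimate, the bracket is $O(k^{-\sigma-1}\lambda^{-2k})$, locally uniformly for $s\notin\PP$.

Let now $w$ be large, of type $i$, with $N=T(w)$, and write $y=y(w)$. Then
\begin{align}
R_w(s)-L_w(s)={}&\sum_{j\ne i}\Big[S_j(s;p_j,v_j)-S_j\big(s;A_jy,\ \eta_i(y)(e_i+e_j)\big)\Big]\nonumber\\
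&+\sum_{j\ne i}\sum_{k\ge0}\Big[F_j(s,p_j+kv_j+r_{jk})-F_j(s,p_j+kv_j)\Big].\label{difetto}
\end{align}
Let $s$ vary in a compact set disjoint from $\PP$. By Cauchy's estimate the derivatives of $F_j(s,\cdot)$ on $E_j$, and those of $S_j(s;\cdot,\cdot)$ on $E_j\times E_j$, are uniformly bounded. In the first bracket we divide the arguments by $N$. By homogeneity, (\ref{dentro}) and (\ref{errori}), this bracket is $O(N^{-\sigma-1}P^{-1})$. In the second bracket we divide the arguments by $N(k+1)$, which puts them in $E_j$ by convexity. So this bracket is $O\big((N(k+1))^{-\sigma-1}P^{-1}\lambda^{-2k}\big)$. Summing over $k$ and using Lemma \ref{lem-turn}, we conclude that (\ref{difetto}) continues $R_w-L_w$ to $\C\setminus\PP$, and that
\begin{equation}\label{stima}
R_w(s)-L_w(s)=O\big(T(w)^{-\sigma-1}e^{-T(w)/3}\big)
\end{equation}
with a constant independent of $w$.

By Lemmas \ref{lem-conta} and \ref{confronto}, the number of words with $T(w)\le N$ is bounded by a power of $N$. Hence the right-hand side of (\ref{telescope}), expanded as above into values of $F_j$ and $S_j$ and their differences, converges locally uniformly on $\C\setminus\PP$. Finally let $s_0\in\PP$, and let $m\ge0$ be the order of the pole of $f_s$ at $s_0$. After multiplication by $(s-s_0)^{m+1}$, every term of this expansion is holomorphic near $s_0$. By the maximum principle the convergence is then uniform on a disc centred at $s_0$. So $s_0$ is at most a pole.
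\end{proof}

\begin{corollary}\label{cor-beta}
The exponent $\beta$ is the largest real zero of $Z$.
\end{corollary}

\begin{proof}
The terms of $D_o$ are positive for real $s$, so by Landau's theorem $\beta$ is a singular point of $D_o$. Hence $\beta\in\PP$, and $Z(\beta)=0$ because $\beta\ge2$. There are no larger zeroes by Theorem \ref{teo-Q}.
\end{proof}

\subsection{Integer points}

We now return to (\ref{MH}). The \emph{Vieta move} at $x_j$ replaces $x_j$ by $a\prod_{l\ne j}x_l-x_j$. Consider the positive solutions for which $a$ times the product of the $n-2$ smallest coordinates equals $2$. Following \cite{GMR}, the exceptional set $\EE$ consists of their orbits under Vieta moves, permutations, and sign changes of an even number of coordinates. If $\EE$ is not empty, the number of its points with $\|x\|\le R$ grows at least linearly in $R$, so they have to be removed for (\ref{serie}) to converge. We need two facts from \cite[Section 2.1]{GMR}.
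\begin{itemize}
\item[(a)] All but finitely many unexceptional integer solutions are obtained from positive ones by the $2^{n-1}$ even sign changes.
\item[(b)] There is $R_0$ such that every unexceptional positive solution with $\|x\|>R_0$ has a unique largest coordinate, and the Vieta move at this coordinate gives a positive solution of smaller norm.
\end{itemize}

\begin{theorem}\label{teo-main}
Let $n\ge3$, $a\ge1$ and $\kappa$ be integers. The series $D(s)$ of (\ref{serie}) extends to a meromorphic function in $\C$, with poles in the set $\{\rho-r:\rho\in\PP,\ r=0,1,2,\dots\}$. If $\|x\|$ is replaced in the summand by $H(x):=a^{1/(n-2)}\|x\|$, the resulting series is meromorphic in $\C$ with poles in $\PP$.
\end{theorem}

\begin{proof}
Finitely many terms contribute an entire function, so by (a) we may consider positive solutions of large norm only. Let $x$ be such a solution, and let $P$ be $a$ times the product of its $n-2$ smallest coordinates. If $P=1$, the two largest coordinates $u,v$ satisfy $u^2-uv+v^2\le\kappa$, which leaves finitely many possibilities. If $P=2$ then $x\in\EE$. So after increasing $R_0$ we have $P\ge3$ for all unexceptional positive solutions with $\|x\|>R_0$. Multiply the coordinates of such a solution by $a^{1/(n-2)}$ and put the largest one in position $0$. We obtain a point of $\XX$ with $x_0=H(x)$, and the Vieta moves at the other coordinates become the moves $m_i$.

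Call $x$ a root if $\|x\|>R_0$ and the move in (b) leads to a solution of norm at most $R_0$. There are finitely many roots. By (b), each unexceptional positive solution with $\|x\|>R_0$ is reached from exactly one root, by exactly one sequence of moves at non-largest coordinates. Conversely every such sequence leads to a solution of this kind. Hence the sum of $(\log H(x))^{-s}$ over these solutions is a finite sum of series $D_o(s)$, and the second assertion follows from Theorem \ref{teo-albero}.

With $\gamma=\frac{\log a}{n-2}$ we have $\log\|x\|=\log H(x)-\gamma$. So for every $M$, locally uniformly in $s$,
$$
(\log\|x\|)^{-s}=\sum_{r<M}\binom{-s}{r}(-\gamma)^r\,(\log H(x))^{-s-r}+O\big((\log H(x))^{-\sigma-M}\big).
$$
The remainders have a holomorphic sum for $\sigma>\beta-M$. Since $M$ is arbitrary, the first assertion follows.
\end{proof}

\subsection{One-sided geodesics}

Let $X$ be a complete hyperbolic surface of finite area homeomorphic to the projective plane with three points removed. For a one-sided simple closed geodesic $\gamma$ of length $\ell_\gamma$ put $x_\gamma=(2\sinh(\ell_\gamma/2))^{1/2}$. We use the following facts from \cite{HN} and \cite[Sections 2 and 4]{Mag}. The quadruples of such geodesics which intersect pairwise once are the vertices of a $4$-regular tree, two quadruples being adjacent when they share three geodesics. The quadruples containing a given geodesic form a non-empty subtree. The numbers $x_\gamma$ of a quadruple satisfy
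\begin{equation}\label{quad}
x_1^2+x_2^2+x_3^2+x_4^2=x_1x_2x_3x_4,
\end{equation}
and adjacent quadruples differ by a Vieta move. The number of these geodesics of length at most $L$ is asymptotic to a multiple of $L^{\beta(4)}$ \cite{Mag}.

\begin{theorem}\label{teo-geo}
The series $\sum_\gamma\ell_\gamma^{-s}$ over the one-sided simple closed geodesics of $X$ extends to a meromorphic function in $\C$. Its poles lie in the set $\PP$ for $d=3$, which does not depend on the hyperbolic metric.
\end{theorem}

\begin{proof}
Root the tree at a quadruple of least total length. Every geodesic not in this quadruple is the new member of exactly one other vertex, namely the vertex of its subtree which is nearest to the root, and every vertex other than the root arises in this way.

By (\ref{quad}) one has $x_1x_2x_3x_4>2x_3x_4$, so by symmetry the product of any two coordinates exceeds $2$. Hence a move at a coordinate which is not a largest one produces a new largest coordinate. At the root, a move at a largest coordinate does not decrease it, by minimality. So the four neighbours of the root, with the new coordinate in position $0$, are points $o_1,\dots,o_4$ of $\XX$. The numbers $x_\gamma$ of the geodesics outside the root are then the numbers $x_0(w)$ of these four trees.

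Finally $\ell_\gamma=4\log x_\gamma+O(x_\gamma^{-4})$. By Lemma \ref{confronto}, the series $\sum_\gamma\ell_\gamma^{-s}$ differs from $4^{-s}\sum_{m=1}^4D_{o_m}(s)$ by an entire function, and Theorem \ref{teo-albero} applies.
\end{proof}

\end{document}
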